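\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cpk}{{\mathbb {CP}}^2}
\newcommand{\cpkk}{{\overline {{\mathbb C}{\mathbb P}^2}}}

\begin{document}

\title[Diffeomorphisms acting through a finite group]{4--manifolds whose diffeomorphisms act on homology through a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using double node surgery and generalized rational blow--down, we construct closed, simply connected, indefinite 4--manifolds with any odd $b_2^+\geq 3$ on which only finitely many automorphisms of the intersection form are induced by diffeomorphisms. The examples include irreducible symplectic manifolds.
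\end{abstract}
\maketitle

\section{Introduction}

For a closed, oriented, simply connected smooth 4--manifold $X$, let $\Gamma (X)$ be the group of automorphisms of $H^2(X;\Z )$ induced by orientation preserving diffeomorphisms. How small can this group be? Homeomorphisms induce every automorphism of the intersection form \cite{Fr}, and by a theorem of Wall \cite{W} so do diffeomorphisms if $X=N\# (S^2\times S^2)$ with $N$ indefinite. Gauge theory brought the first restrictions. For the $K3$ surface $\Gamma (X)$ has index two \cite{D2}, and for Dolgachev surfaces it has infinite index \cite{FM}. The index is now known to be infinite for large classes of symplectic manifolds \cite{DHL}. The group itself, however, tends to be big. For many algebraic surfaces it has finite index in the stabilizer of the canonical class \cite{EO}.

If $b_2^+=1$, a single class of positive square preserved up to sign forces $\Gamma (X)$ to be finite. This happens for the Barlow surface, cf.\ \cite{Kot}, and for the small exotic manifolds of Fintushel--Stern \cite{FSuj} and Park--Stipsicz--Szab\'o \cite{PSS}. Once $b_2^+$ and $b_2^-$ are both at least two, the complement of such a class is again indefinite, and we know of no earlier example in this range with $\Gamma (X)$ finite. By carrying out the construction of \cite{PSS} in $b_2^+$ disjoint places of one elliptic surface, we prove

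\begin{thm}\label{t:main}
Let $n\geq 2$ and $l\geq \frac{1}{2}(13n-1)$. There are infinitely many pairwise nondiffeomorphic 4--manifolds $X$ homeomorphic to $(2n-1)\cpk \# l\cpkk$ for which $\Gamma (X)$ is finite. If $l\leq 7n$, they can be chosen irreducible. For $7n-1\leq l\leq 7n+2$ this homeomorphism type also contains an irreducible symplectic manifold with $\Gamma (X)$ finite.
\end{thm}

Most even values of $b_2^+$ can be reached as well.

\begin{thm}\label{t:even}
Suppose that $k\geq 6$, that $k$ is even and not divisible by $8$, and that $l\geq \frac{13}{4}(k+4)$. Then the topological manifold $k\cpk \# l\cpkk$ has a smooth structure $X$ with $\Gamma (X)$ finite.
\end{thm}

\begin{cor}\label{c:dyn}
Let $X$ be one of the above manifolds. The Torelli group of $X$ has finite index in its smooth mapping class group. If a homeomorphism of $X$ has infinite order on homology, then none of its nontrivial powers is homotopic to a diffeomorphism. Moreover, $X$ admits no Anosov diffeomorphism.
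\end{cor}

We do not determine the finite groups that occur, and in particular we do not claim that $\Gamma (X)$ can be trivial. Spin manifolds, and the cases where $b_2^+$ is $2$, $4$ or a multiple of $8$, are left open.

Knot surgery in a double node neighborhood is due to Fintushel and Stern \cite{FSuj}. The chains of spheres we blow down extend the chain $C_{71,8}$ of \cite{PSS}, and our monodromy factorization appears for $n=1$ in \cite{PSS} and for $n=2$ in \cite{SSz}. The idea of modifying several disjoint pieces of an elliptic surface at once goes back to Gompf and Mrowka \cite{GM}. The closest earlier examples are the symplectic manifolds of \cite{FScan} (see also \cite{V}), whose canonical classes split into several orthogonal classes of positive square. There these classes span only part of a maximal positive definite subspace, whereas we need all of it.

The manifolds are built in Section~\ref{s:con}. In Section~\ref{s:sw} we find their Seiberg--Witten basic classes and deduce the results stated above.

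\section{The constructions}
\label{s:con}

The elliptic surface $E(n)$ has $b_2^+=2n-1$. We will find $2n-1$ disjoint configurations of spheres in it. One consists of a section and some singular fibers, and the other $2n-2$ are Lagrangian and lie over curves in the base. After knot surgery and blow--ups each configuration yields a chain that can be rationally blown down, and each of these blow--downs produces a class of positive square.

\subsection{Elliptic fibrations}

Let $T=\R ^2/\Z ^2$, with area form $dx\wedge dy$ and origin $o$. The linear maps
\[
a(x,y)=(x+y,y),\qquad b(x,y)=(x,y-x)
\]
represent the right--handed Dehn twists along a horizontal and a vertical circle. Put $b_i=a^{2i}ba^{-2i}$. This is the twist along $B_i=\{ x-2iy=\frac12 \}$, a circle which misses $o$ and meets each horizontal circle transversally in one point. Since $(ba^2)^2=-1$ in $SL(2;\Z )$, we have $b_{i-1}b_i=-a^{-4}$ for all $i$. Therefore
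\begin{equation}\label{e:fact}
(b_0b_1)(b_1b_2)\cdots (b_{2n-1}b_{2n})\, a^{8n}=1 .
\end{equation}

Our Lefschetz fibrations may have several critical points in one fiber. Thus a singular fiber is either a \emph{fishtail} $I_1$ (a sphere with one positive double point) or a cycle $I_r$ of $r\geq 2$ spheres of square $-2$. A closed 2--form $\xi$ on the total space will be called \emph{adapted} if it is an area form on the smooth part of every fiber and is the standard K\"ahler form in the charts $(z_1,z_2)\mapsto z_1z_2$ at the critical points. The $\xi$--orthogonal complements of the fibers define a parallel transport, and $\xi$ vanishes on the surface swept out by a circle transported along a path. We need the usual local model, with some control over the position of the vanishing cycles.

\begin{lem}\label{l:local}
Let $0<h_1<\dots <h_r<1$, and let $f\colon \R \to \R$ be a smooth function with
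\[
f(0)=0,\qquad f(y+1)=f(y)+r,\qquad \int _0^1 f=\sum _i (1-h_i).
\]
There is a Lefschetz fibration over the disk with a single singular fiber, of type $I_r$, and an adapted form $\xi$ with the following properties.
\begin{enumerate}
\item Near the boundary it is the flat $T$--bundle with holonomy $(x,y)\mapsto (x+f(y),y)$, and $\xi =dx\wedge dy$ there.
\item The coordinate $y$ extends to the total space and is preserved by parallel transport. Its level sets in the fibers are circles, except that in the singular fiber the circles $y=h_i$ are collapsed to the critical points.
\item The section $o$ extends over the disk inside $\{ y=0\}$.
\end{enumerate}
\end{lem}
\begin{proof}
The standard symplectic model of a Lefschetz critical point \cite[Section~1.2]{Se} is trivial away from a thin neighborhood of the vanishing cycle, and it is invariant under $(z_1,z_2)\mapsto (e^{it}z_1,e^{-it}z_2)$. Insert copies of it into $T\times D^2$ along disjoint annuli around the circles $y=h_i$. The moment map of the circle action extends $y$, which gives (2) and (3).

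The monodromy is $(x,y)\mapsto (x+f_0(y),y)$, where $f_0$ vanishes near $0$ and increases by $1$ across each $h_i$, symmetrically about $h_i$. So $f_0$ satisfies the same three conditions as $f$. Hence $f-f_0=H'$ for a periodic function $H$ with $H'(0)=0$. Let $(\rho ,\theta )$ be polar coordinates on the disk. Adding a form $d(G(\rho ,y)\, d\theta )$ supported over a collar changes neither the restriction of $\xi$ to the fibers nor property (2). With a suitable $G$ it makes $\xi$ flat near the boundary and composes the holonomy with the Hamiltonian flow of $H$. This flow fixes $o$, and the lemma follows.
\end{proof}

We refer to $h_i$ as the \emph{height} of the corresponding critical point. Taking $r=1$, $h_1=\frac12$ and $f(y)=y$, and conjugating by an element of $SL(2;\Z )$, we also get a model with holonomy exactly $b_i$ and vanishing cycle $B_i$.

\begin{prop}\label{p:fib}
Let $n\geq 2$. There is a Lefschetz fibration $\pi \colon E(n)\to S^2$ with a section $S$, a symplectic form $\omega$ for which $S$ and the fibers are symplectic, a disk $D\subset S^2$, and fishtail fibers $F_0,\dots ,F_4$ outside $\pi ^{-1}(D)$, such that the following hold.
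\begin{enumerate}
\item Over $D$ there are $2n+5$ critical points, with isotopic vanishing cycles. They can be grouped into singular fibers in any prescribed way. The vanishing cycles of $F_0$ and $F_1$ meet in one point.
\item For $1\leq i\leq 2n-2$ there is a configuration $N_i$ of four oriented Lagrangian spheres $\sigma _i,\Theta _i,\Theta _i',G_i$. The first three are embedded, $G_i$ has one double point, and $[G_i]=[\Theta _i]+[\Theta _i']$. The spheres $\Theta _i$ and $\Theta _i'$ meet twice, and $\sigma _i$ meets each of $G_i$ and $\Theta _i$ once. All these double points are transverse and positive, and there are no others.
\item The $N_i$ are disjoint from each other and from $S$, $\pi ^{-1}(D)$ and $F_0,\dots ,F_4$.
\item For each $i$ there is an immersed sphere $\Delta _i$ which meets $\sigma _i$ transversally in one point, has no other point on any sphere of the configurations in (2), and misses $S$, $\pi ^{-1}(D)$ and $F_1,\dots ,F_4$.
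\end{enumerate}
\end{prop}
\begin{proof}
We first realize \eqref{e:fact} by local models. Fix small numbers $0<\delta _1<\dots <\delta _{2n-2}$. The $8n$ factors $a$ are distributed as follows. For each $i$ we take three fishtails of height $\frac12 +\delta _i$, and we take one fishtail $F_0$ of height $\frac12$. The remaining $2n+5$ critical points are grouped as prescribed, and are given distinct heights such that the mean of all $8n$ heights is $\frac12$. This is possible when the $\delta _i$ are small.

By the condition on the mean, the functions $f$ of Lemma~\ref{l:local} can be chosen to have sum $8ny$. Together with the linear models for the $b_i$, the holonomies then have product exactly equal to the identity. So the models can be glued into a flat $T$--bundle over a sphere with holes. The result is a genus--1 Lefschetz fibration with $12n$ critical points, hence its total space is $E(n)$ \cite[Chapter~8]{GS}. It carries an adapted form $\xi$ and a section $S$ given by $o$. If $\omega _0$ is an area form of sufficiently large area on $S^2$, then $\omega =\xi +\pi ^*\omega _0$ is symplectic and positive on $S$ and on the fibers. Surfaces swept out by parallel transport of circles are Lagrangian for $\omega$.

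Arrange the critical values along a line, in the order of \eqref{e:fact}. For $1\leq i\leq 2n$ let $O_i$ be a disk containing the two models of the $i^{\rm th}$ bracket. Let $D$ be a disk, disjoint from the $O_i$, which contains just the last $2n+5$ critical points described above. For $i\leq 2n-2$ let $\alpha _i$ be the segment from the second critical value in $O_i$ to the first one in $O_{i+1}$. Both ends have vanishing cycle $B_i$, so the two thimbles form an embedded Lagrangian sphere $\sigma _i$ over $\alpha _i$. These spheres are disjoint from each other and from $S$. Four critical values in the disks $O_i$ are not used by the arcs. We let $F_1,\dots ,F_4$ be the fibers over them, with $F_1$ corresponding to $b_0$. Then (1) holds.

The holonomy around $O_i$ is $-a^{-4}$, which sends $y$ to $-y$. All holonomies outside the $O_i$ preserve $y$. Hence the function
\[
\nu =\vert y-\tfrac12 \vert \qquad (0\leq y\leq 1)
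\]
is well defined over $P=S^2-\bigcup {\rm int}\, O_i$ and is preserved by parallel transport. On $S$ it equals $\frac12$. Put
\[
U=S^2-\Big( \bigcup O_i\cup \bigcup \alpha _i\cup D\Big) .
\]
The arcs join $O_1,\dots ,O_{2n-1}$ into a contractible set, so $U$ is connected. It contains a loop encircling $O_{2n}$.

Fix $i\leq 2n-2$. The level $\nu =\delta _i$ meets every fiber over $P$ in two circles, one of which may be collapsed to a point. The space $\Sigma$ of these circles is a double cover of $P$, and a loop around $O_{2n}$ exchanges the sheets. Consequently the preimage $\Sigma '\subset \Sigma$ of $U-\pi (F_0)$ is connected. It contains exactly three collapsed circles, which we regard as marked points. By connectedness there is a simple closed curve $c\subset \Sigma$ which crosses one lift of $\alpha _i$ once and otherwise lies in $\Sigma '$. Let $c'$ be a parallel copy of it. After an isotopy of $\Sigma '$ we can assume that $c$ passes through one of the marked points and $c'$ through the other two.

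The circles parametrized by $c$ sweep out an immersed Lagrangian sphere $G_i$. Those parametrized by $c'$ sweep out two embedded Lagrangian spheres $\Theta _i,\Theta _i'$, where $\Theta _i$ lies over the arc crossing $\alpha _i$. The only double points are at the critical points. They are transverse, since thimbles over opposite rays are modeled on the planes $z_2=\pm \overline{z}_1$.

Orient the circles by the Hamiltonian flow of $\nu$, and orient $c$ and $c'$ in the same direction. The annulus between the curves shows that $[G_i]=[\Theta _i]+[\Theta _i']$. The two representatives are disjoint, so this class has square zero. A Lagrangian sphere has normal Euler number $-2$, and it follows that the double point of $G_i$ and both points of $\Theta _i\cap \Theta _i'$ are positive. As $B_i$ meets each horizontal circle once, $\sigma _i$ meets $G_i$ and $\Theta _i$ transversally in one point each and misses $\Theta _i'$. The two signs agree by the homological relation, and we orient $\sigma _i$ to make them positive. This proves (2).

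The curves $c,c'$ avoid the arcs other than $\alpha _i$, and different indices $i$ use different levels of $\nu$. This proves (3).

Finally, take a simple loop through $\pi (F_0)$ which crosses $\alpha _i$ once and otherwise lies in $U$. The level $\nu =0$ consists of one circle in each fiber, and over $U$ it contains no critical point except that of $F_0$. Over our loop it is therefore an immersed sphere $\Delta _i$, and this sphere satisfies (4).
\end{proof}

\subsection{The chains}

For coprime $p>q>0$ let $C_{p,q}$ be the linear plumbing whose weights are the negatives of the coefficients in the continued fraction of $p^2/(pq-1)$. Its boundary is a lens space, which also bounds a rational ball $B_{p,q}$ \cite{CH, P}. The map $\pi _1(\partial B_{p,q})=\Z _{p^2}\to \pi _1(B_{p,q})=\Z _p$ is onto. Replacing $C_{p,q}$ by $B_{p,q}$ is the generalized rational blow--down of \cite{FS1, P}. The next lemma produces the chains we use. For $q=8$ it is the construction of $C_{71,8}$ in \cite{PSS}.

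\begin{lem}\label{l:chain}
Let $q\geq 3$ and $p=q^2+q-1$. Suppose that a 4--manifold $M$ contains $(-2)$--spheres $A_1,\dots ,A_{q-1}$ intersecting as in an $I_{q-1}$--fiber, and a sphere $u$ of square $-(q+1)$ which meets their union in a single, positive, transverse point of $A_1$. Then $M\# q\cpkk$ contains a copy of $C_{p,q}$ whose first sphere is $u$.
\end{lem}
\begin{proof}
Blow up a point of $A_1\cap A_{q-1}$. Then blow up $q-1$ more times, always at the point where the newest exceptional sphere meets the proper transform of $A_1$. Let $E_1,\dots ,E_q$ be the exceptional classes. We obtain a chain of spheres $v_1,\dots ,v_{2q-1}$ in the classes
\[
u,\ \ A_1-\sum E_i,\ \ A_2,\dots ,A_{q-2},\ \ A_{q-1}-E_1,\ \ E_1-E_2,\dots ,E_{q-1}-E_q .
\]
Its weights are
\[
(-q-1,\ -q-2,\ \underbrace{-2,\dots ,-2}_{q-3},\ -3,\ \underbrace{-2,\dots ,-2}_{q-1}).
\]
Set $\mu _{2q}=0$, $\mu _{2q-1}=1$ and $\mu _{t-1}=-v_t^2\mu _t-\mu _{t+1}$. This recursion gives
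\begin{equation}\label{e:mu}
\begin{gathered}
\mu _{q+t}=q-t\quad (0\leq t\leq q-1),\qquad \mu _2=q^2-2,\\
\mu _1=(q+1)(q^2-1)=pq-1,\qquad \mu _0=p^2.
\end{gathered}
\end{equation}
The continued fraction of the chain equals $\mu _0/\mu _1$, so the chain is $C_{p,q}$.
\end{proof}

Note that $\mu _t$ is the class of the meridian of $v_t$ in $H_1(\partial C_{p,q};\Z )=\Z _{p^2}$. In particular the meridian of $u$ is a generator.

\subsection{The definition of the 4--manifolds}

Fix integers $n\geq 2$, $m\geq 1$, $0\leq j\leq 4$ and $d\geq 0$ with
\begin{equation}\label{e:range}
1\leq j+3d\leq \tfrac12 (n+7),
\end{equation}
and put $q=n+2j+4d-1\geq 3$. By \eqref{e:range} we have $(q-1)+2d\leq 2n+5$. So in Proposition~\ref{p:fib} we can arrange that $\pi ^{-1}(D)$ contains an $I_{q-1}$--fiber and, disjoint from it and from each other, $d$ double node neighborhoods. Such a neighborhood is the preimage of a disk containing just two critical values, both of fishtail fibers, with the same vanishing cycle.

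Let $K_m$ be the twist knot of \cite{FSuj}, with Alexander polynomial $mt-(2m-1)+mt^{-1}$. In each double node neighborhood perform knot surgery along a regular fiber using $K_m$, sending the meridian of the knot to the vanishing cycle. Call the result $Y$. By \cite[Lemma~3.1]{FSuj}, in each surgered neighborhood the disk of the section is replaced by an immersed disk with one positive double point. Hence $Y$ contains a \emph{pseudo--section} $S'$. This is an immersed sphere of homological square $-n$ with $d$ positive double points, and it agrees with $S$ outside these neighborhoods.

At each stage the pseudo--section contracts the meridian of the next fiber to be surgered, so that fiber has simply connected complement. It also lies in a cusp neighborhood, formed with the vanishing cycles of $F_0$ and $F_1$. By \cite{FSknot} it follows that $Y$ is simply connected and has the same intersection form as $E(n)$, and that its Seiberg--Witten invariant is, up to sign,
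\begin{equation}\label{e:swy}
(\tau -\tau ^{-1})^{n-2}\big( m\tau ^2-(2m-1)+m\tau ^{-2}\big) ^d,\qquad \tau =\exp (F).
\end{equation}
Here $F$ is the fiber class; we identify homology and cohomology by Poincar\'e duality.

Blow up the double points of $S'$ and of $F_1,\dots ,F_j$, and smooth the intersections of these fibers with $S'$. This gives an embedded sphere $u_0$ of square
\[
-n+2j-4(j+d)=-(q+1),
\]
which meets the $I_{q-1}$--fiber once. Lemma~\ref{l:chain} turns this configuration into a chain $C_0$ of length $2q-1$, using $j+d+q$ blow--ups in total.

Similarly, for $1\leq i\leq 2n-2$ blow up the double point of $G_i$ and smooth the intersection of $G_i$ with $\sigma _i$. This gives a $(-4)$--sphere $u_i$ meeting the cycle $\Theta _i\cup \Theta _i'$ once. Lemma~\ref{l:chain}, applied with $3$ in place of $q$, gives a chain
\[
C_i=C_{11,3}=(-4,-5,-3,-2,-2),
\]
using four blow--ups in total.

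Let $Z$ be the result of all these blow--ups of $Y$. It contains the disjoint chains $C_0,\dots ,C_{2n-2}$. We define $X=X(n,j,d,m)$ by rationally blowing down all of them.

\begin{thm}\label{t:top}
The manifold $X$ is simply connected, with $b_2^+(X)=2n-1$ and $b_2^-(X)=7n+3-j-3d$.
\end{thm}
\begin{proof}
Since $Z$ is simply connected, the fundamental group of the complement of the chains is normally generated by the images of the groups $\pi _1(\partial C_i)$. The $i^{\rm th}$ group is generated by the meridian of $u_i$. For $i=0$ this meridian is contracted in the complement by the punctured fiber $F_0$, and for $i>0$ by the punctured sphere $\Delta _i$. So the complement is simply connected. The fundamental group of each rational ball is generated by that of its boundary, hence $\pi _1(X)=1$.

None of the operations changes $b_2^+$. Constructing and blowing down $C_0$ lowers $b_2^-$ by
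\[
(2q-1)-(j+d+q)=n-2+j+3d,
\]
and each of the other $2n-2$ chains lowers it by one. Since $b_2^-(E(n))=10n-1$, the claim follows.
\end{proof}

\begin{prop}\label{p:symp}
If $d=0$, then $X$ admits a symplectic structure.
\end{prop}
\begin{proof}
In this case $Y=E(n)$. We first make the configurations $N_i$ symplectic, following \cite[Lemma~1.6]{Go}. The classes of all the $\sigma _i,\Theta _i,\Theta _i'$ are linearly independent, because the intersection matrix of each triple has determinant $2$. So there is a closed 2--form $\eta$ with integral $1$ on each of them, and hence with integral $2$ on each $G_i$.

At each double point choose coordinates in which the two oriented branches are the coordinate planes. Change $\eta$ by an exact form so that it equals $dx_1\wedge dy_1+dx_2\wedge dy_2$ near these points. On each sphere choose a positive area form which has the same integral as $\eta$ and agrees with it near the double points. The difference is the differential of a 1--form supported away from the double points. Extend these 1--forms to $E(n)$, with supports missing the other spheres, and add their differentials to $\eta$. Now $\eta$ is a positive area form on every sphere of every $N_i$.

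For small $\varepsilon >0$ the form $\omega +\varepsilon \eta$ is symplectic, and it is positive on the $N_i$, on $S$ and on the fibers we use. All intersections are transverse and positive, so they can be made orthogonal by a small isotopy \cite[Lemma~2.3]{Go}. The blow--ups and smoothings can then be done symplectically, and the $C_i$ become chains of symplectic spheres meeting orthogonally. By Symington's theorem \cite{Sym} the rational blow--down along such chains is symplectic.
\end{proof}

\section{Seiberg--Witten computations}
\label{s:sw}

We show that the basic classes of $X$ are the vertices of a box spanning a maximal positive definite subspace. The finiteness of $\Gamma (X)$ follows from this by linear algebra.

We use the rational blow--down formula of \cite{FS1, P} in the following form; see also \cite[Theorem~1]{Mi}. Let $M'$ be obtained from $M$ by blowing down $C=C_{p,q}$, where both manifolds are simply connected, $b_2^+>1$, and $p$ is odd. A characteristic class $K$ on $M$ is called a \emph{lift} of a characteristic class $L$ on $M'$ if the two agree on $M-C$ and $(K\vert _C)^2=-b_2(C)$. Then:
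\begin{itemize}
\item every characteristic class $L$ has a lift $K$, and $SW_{M'}(L)=\pm SW_M(K)$ for every lift;
\item a characteristic class $K$ with $(K\vert _C)^2=-b_2(C)$ is a lift if and only if its restriction to $H^2(\partial C;\Z )=\Z _{p^2}$ is divisible by $p$.
\end{itemize}
(The existence of lifts also follows from \cite{OS}, since a spin$^c$ structure on $\partial C$ extending over a rational ball has correction term zero.) The space $H^2(M';\Q )$ is identified with the orthogonal complement of $C$ in $H^2(M;\Q )$, and $L$ corresponds to the orthogonal projection of $K$. Note that $q^2+q-1$ is always odd.

\begin{lem}\label{l:ext}
In the situation of Lemma~\ref{l:chain}, let $K_0$ be a characteristic class on $M$ which vanishes on $A_1,\dots ,A_{q-1}$, and suppose that $s=K_0\cdot u$ satisfies $\vert s\vert \leq q-1$. Let $K=K_0+\sum \epsilon _iE_i$ with $\epsilon _i=\pm 1$. Then $K$ is a lift if and only if
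\[
(s,\epsilon _1,\dots ,\epsilon _q)=\pm (q-1,1,\dots ,1).
\]
\end{lem}
\begin{proof}
The restriction of $K$ to the boundary of the chain is $\sum (K\cdot v_t)\mu _t\in \Z _{p^2}$. By \eqref{e:mu} this equals
\[
s(q+1)(q^2-1)+(q^2-2)\sum _i\epsilon _i+q\epsilon _1+\sum _{t=1}^{q-1}(q-t)(\epsilon _{t+1}-\epsilon _t)=(q^2-1)w,
\]
where $w=(q+1)s+\sum \epsilon _i$. The factor $q^2-1$ divides $pq-1$, so it is prime to $p$. Since $s\equiv q+1 \pmod 2$, the integer $w$ is odd, and $\vert w\vert \leq q^2-1+q=p$. Hence $p$ divides $w$ exactly when $w=\pm p$, that is, in the two cases listed.

It remains to compute the square in these cases. Up to sign we have $K\cdot v_t=-v_t^2-2$ for all $t$. So the restriction of $K$ to the chain is $-v-v_1^*-v_{2q-1}^*$, where $v=\sum v_t$ and the $v_t^*$ form the dual basis. From the weights we get $v^2=-2q-2$. The corner entries of the inverse of the intersection matrix give
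\[
(v_1^*+v_{2q-1}^*)^2=-\frac{(pq-1)+2+(p^2-pq-1)}{p^2}=-1 .
\]
The square of the restriction is therefore $(-2q-2)+4-1=-(2q-1)$, as required.
\end{proof}

\begin{prop}\label{p:basic}
There are pairwise orthogonal classes $L_0,\dots ,L_{2n-2}\in H^2(X;\Z )$ with
\[
L_0^2=n-2+j+3d>0,\qquad L_i^2=1\quad (i\geq 1),
\]
such that the basic classes of $X$ are exactly the $2^{2n-1}$ classes $\pm L_0\pm \dots \pm L_{2n-2}$. On each of them $SW_X$ has absolute value $m^d$.
\end{prop}
\begin{proof}
By \eqref{e:swy} and the blow--up formula \cite{FSimm}, every basic class of $Z$ has the form
\[
K=rF+\sum \pm E,\qquad \vert r\vert \leq n-2+2d,
\]
where the sum runs over all exceptional classes. If $\vert r\vert =n-2+2d$, then $\vert SW_Z(K)\vert =m^d$ for every choice of signs. The class $F$ vanishes on the components of the $I_{q-1}$--fiber and on the spheres of the $N_i$, and $F\cdot S'=1$.

Let $\kappa _0$ be the sum of $(n-2+2d)F$ and the $j+d+q$ exceptional classes used for $C_0$. For $i\geq 1$ let $\kappa _i$ be the sum of the four exceptional classes used for $C_i$.

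Each of the $j+d$ blown--up double points contributes $\pm 2$ to $K\cdot u_0$. Hence
\[
\vert K\cdot u_0\vert \leq n-2+2d+2(j+d)=q-1,
\]
with equality only if $\vert r\vert$ is maximal and all the contributions have the same sign. For $i\geq 1$ we have $K\cdot u_i=\pm 2$, with the sign determined by the exceptional class at the double point of $G_i$. So Lemma~\ref{l:ext} applies to every chain. It shows that $K$ is a lift for all the blow--downs if and only if $K=\pm \kappa _0\pm \dots \pm \kappa _{2n-2}$.

Let $L_i$ be the projection of $\kappa _i$ to the orthogonal complement of the chains. Applying the blow--down formula to one chain at a time, we see that the basic classes of $X$ are the sums $\sum \pm L_i$, with the stated values. Since $2L_i$ is a difference of two characteristic classes, $L_i$ is integral. For $i\neq i'$ the class $\kappa _i$ is orthogonal to $\kappa _{i'}$ and to $C_{i'}$, hence $L_i\cdot L_{i'}=0$. Finally $L_i^2=\kappa _i^2+b_2(C_i)$. This is $-(j+d+q)+(2q-1)=n-2+j+3d$ for $i=0$, and $-4+5=1$ otherwise.
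\end{proof}

\begin{lem}\label{l:finite}
Let $M$ be a closed, simply connected, oriented smooth 4--manifold. Suppose that $\Gamma (M)$ preserves a finite set $\mathcal B\subset H^2(M;\Z )$ whose real span contains a positive definite subspace $V$ of dimension $b_2^+(M)$. Then $\Gamma (M)$ is finite.
\end{lem}
\begin{proof}
A subgroup of finite index fixes $\mathcal B$ pointwise, and hence fixes $V$ pointwise. This subgroup preserves the negative definite space $V^\perp$. It therefore preserves a positive definite inner product on $H^2(M;\R )=V\oplus V^\perp$. As it also preserves a lattice, it is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $X=X(n,j,d,m)$. Its intersection form is odd, since $L_1^2=1$. By Theorem~\ref{t:top} and Freedman's classification \cite{Fr}, $X$ is homeomorphic to
\[
(2n-1)\cpk \# (7n+3-j-3d)\cpkk .
\]
The basic classes form a finite set preserved by $\Gamma (X)$. By Proposition~\ref{p:basic} they span a positive definite subspace of dimension $2n-1=b_2^+(X)$. So $\Gamma (X)$ is finite by Lemma~\ref{l:finite}. By the blow--up formula the same argument applies to every blow--up of $X$, and the nonzero Seiberg--Witten values there are still $\pm m^d$.

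Suppose that $X=X_1\# X_2$. Since $SW_X\neq 0$, one summand, say $X_2$, has $b_2^+=0$. If $b_2(X_2)>0$, then its intersection form is diagonal \cite{D1}, and the blow--up formula for a negative definite summand gives two basic classes of $X$ whose difference has square $-4$. This is impossible in a positive definite span. Hence $X_2$ is a homotopy sphere, and $X$ is irreducible.

If $\frac12 (13n-1)\leq l\leq 7n$, write $7n+3-l=j+3d$ with $j\in \{ 0,1,2\}$ and $d\geq 1$. Then \eqref{e:range} holds. The manifolds $X(n,j,d,m)$ with $m\geq 1$ are distinguished by the numbers $m^d$, and they form the required family. For $l>7n$ we blow up the family with $l=7n$. Finally, if $7n-1\leq l\leq 7n+2$, take $d=0$ and $j=7n+3-l$, and apply Proposition~\ref{p:symp}.
\end{proof}

For even $b_2^+$ the Seiberg--Witten invariants vanish, and we use their stable cohomotopy refinement \cite{BF} instead. We need the following case of Bauer's connected sum theorem \cite[Proposition~4.5]{B}. Let $M_1,\dots ,M_r$ be simply connected with $b_2^+(M_i)\equiv 3\pmod 4$, and let $K_i$ be a class on $M_i$ with zero--dimensional moduli space and odd Seiberg--Witten invariant. If $r=2$, or if $r=4$ and $\sum b_2^+(M_i)\equiv 4\pmod 8$, then the refined invariant of $\sum K_i$ on $M_1\# \dots \# M_r$ is nonzero.

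\begin{proof}[Proof of Theorem~\ref{t:even}]
Take $r=2$ if $k\equiv 2\pmod 4$, and $r=4$ if $k\equiv 4\pmod 8$. As $k\geq 6$, we can write $k=\sum _{i=1}^r(2n_i-1)$ with even numbers $n_i\geq 2$. Since $\sum \frac{13}{2}n_i=\frac{13}{4}(k+r)\leq l$, we can also write $l=\sum l_i$ with $l_i\geq \frac{13}{2}n_i$.

Let $M_i$ be the manifold homeomorphic to $(2n_i-1)\cpk \# l_i\cpkk$ constructed in the previous proof with $m=1$, and let $X$ be the connected sum of the $M_i$. All basic classes of $M_i$ have zero--dimensional moduli spaces and invariant $\pm 1$.

Let $\mathcal B$ be the set of classes on $X$ with nonzero refined invariant. It is preserved by $\Gamma (X)$. It is finite, because such a class has solutions of the Seiberg--Witten equations for every metric, and the usual a priori bounds apply. By Bauer's theorem it contains every sum of basic classes of the summands. Its span therefore contains a positive definite subspace of dimension $k$, and Lemma~\ref{l:finite} completes the proof.
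\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:dyn}]
The signature of $X$ is nonzero, so every self--homeomorphism preserves the orientation. The first two statements now follow from the finiteness of $\Gamma (X)$.

Suppose that $f$ is an Anosov diffeomorphism of $X$. Its unstable bundle is orientable, since $\pi _1(X)=1$. So for each $r\geq 1$ all fixed points of $f^r$ have the same index $\pm 1$, and their number is the absolute value of the Lefschetz number of $f^r$. These Lefschetz numbers are bounded, because $\Gamma (X)$ is finite. This contradicts the fact that an Anosov diffeomorphism has infinitely many periodic points.
\end{proof}

\end{document}
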